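\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[left=1.4in,right=1.4in,bottom=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ag}[1]{\langle#1\rangle}
\newcommand{\nd}{\nabla_{\delta}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the optimal convergence rate\\
in multiscale elliptic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
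\maketitle

\begin{abstract}
We consider the operator $-\nabla\cdot A(x/\e_1,\dots,x/\e_n)\nabla$ with
periodic, real analytic coefficients. Niu, Xu and Zhuge proved that its
Dirichlet problem is approximated in $L^2$ by a problem with constant
coefficients, with an error of order $\e_1+\max_j e^{-c\e_j/\e_{j+1}}$.
We give a short, self-contained proof of their theorem. The correctors are
obtained from a finite linear system, which is the projection of the cell
problem onto nonresonant Fourier modes. This system is invariant under complex
translations, so one energy inequality yields all the bounds on the correctors.
No asymptotic series, induction on the scales or scale-separation condition is
used. As a byproduct, we find the threshold value of $c$ in terms of the width
of a complex strip in which $A$ stays elliptic.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

Let $\Omega\subset\R^d$ be a bounded domain and let
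$1\ge\e_1>\e_2>\dots>\e_n>0$. We are concerned with the Dirichlet problem
\begin{equation}\label{eq.ue}
  -\nabla\cdot A_\e\nabla u_\e=f\quad\text{in }\Omega,
  \qquad u_\e=g\quad\text{on }\partial\Omega,
\end{equation}
where $A_\e(x)=A(x/\e_1,\dots,x/\e_n)$ and $A(y_1,\dots,y_n)$ is periodic in
each $y_j\in\R^d$. Such equations describe composites with several levels of
microstructure.

The traditional approach to \eqref{eq.ue} is reiterated homogenization, which
averages out the scales one after another. It goes back to Bensoussan, Lions
and Papanicolaou \cite{BLP78}. Allaire and Briane \cite{AB96} justified it
whenever $\e_1$ and all the ratios $\e_{j+1}/\e_j$ tend to zero. For Lipschitz
coefficients, Niu, Shen and Xu \cite{NSX20} bounded its error in $L^2$ by
$C(\e_1+\max_j\e_{j+1}/\e_j)$, and Shen, Xu and Zhuge \cite{SXZ26} have
extended this bound to infinitely many scales.

Niu, Xu and Zhuge \cite{NXZ25} discovered that for analytic coefficients the
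ratio terms become exponentially small, provided that the effective matrix is
allowed to depend on the ratios. Their proof is long. They regularize a
degenerate cell problem on $\T^{dn}$, expand its solution in powers of the
smallest scale, bound the terms of the resulting divergent series, and induct
on $n$. A second expansion produces the flux correctors. The construction of
the correctors requires the additional condition
\begin{equation}\label{eq.extra}
  \e_j\le \frac{c_j\,\e_{j-1}}{1+\log(\e_1/\e_{j-1})},\qquad 2\le j\le n.
\end{equation}
To remove it, they extend the theory to coefficients with a slow variable,
divide the scales into groups, and induct once more.

More recently, Niu, Wang, Xu and Zhuge \cite{NWXZ26} treated quasiperiodic
coefficients of finite smoothness with arbitrary frequencies. Using two
Littlewood--Paley decompositions and a uniform $W^{1,p}$ estimate, they obtained
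the uniform Lipschitz estimate without scale separation, as well as sharp
growth rates for the correctors. Their main theorems do not address the
exponential rate, and we know of no proof of that rate other than the one in
\cite{NXZ25}. The purpose of this paper is to give a short and elementary one.

\subsection{Main results}

Put $N=dn$ and $y=(y_1,\dots,y_n)\in\R^N$. Our hypotheses on the matrix
$A:\R^N\to\R^{d\times d}$, which need not be symmetric, are those of
\cite{NXZ25}.
\begin{itemize}
\item Ellipticity and boundedness: for some $\lambda>0$,
\begin{equation}\label{as.ell}
  \zeta\cdot A(y)\zeta\ge\lambda|\zeta|^2,\qquad
  |A(y)\zeta|\le\lambda^{-1}|\zeta|\qquad(y\in\R^N,\ \zeta\in\R^d).
\end{equation}
\item Periodicity:
\begin{equation}\label{as.per}
  A(y+k)=A(y)\qquad(y\in\R^N,\ k\in\Z^N).
\end{equation}
\item Real analyticity: for some $C_0,\Lambda_0>0$,
\begin{equation}\label{as.ana}
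  |\nabla_y^\ell A(y)|\le C_0\Lambda_0^\ell\,\ell!\qquad(y\in\R^N,\ \ell\ge0),
\end{equation}
where the left side is the sum of the absolute values of all components of the
tensor $\nabla_y^\ell A(y)$.
\end{itemize}
As in \cite{NXZ25}, we refer to $d,n,\lambda,C_0,\Lambda_0$ as the characters
of $A$. The result to be proved is \cite[Theorem 1.1]{NXZ25}.

\begin{theorem}[Niu--Xu--Zhuge]\label{thm.main}
Suppose that \eqref{as.ell}--\eqref{as.ana} hold and that $\Omega$ is a bounded
$C^{1,1}$ domain. There is a constant elliptic matrix $\Ab$, determined by $A$
and the ratios $\e_j/\e_1$, with the following property. For $f\in L^2(\Omega)$
and $g\in H^{3/2}(\partial\Omega)$, the weak solutions of \eqref{eq.ue} and of
\begin{equation}\label{eq.u0}
  -\nabla\cdot\Ab\nabla u_0=f\quad\text{in }\Omega,
  \qquad u_0=g\quad\text{on }\partial\Omega
\end{equation}
satisfy
\begin{equation}\label{est.main}
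  \|u_\e-u_0\|_{L^2(\Omega)}
  \le C\Big(\e_1+\max_{1\le j\le n-1}e^{-c\e_j/\e_{j+1}}\Big)
  \big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big).
\end{equation}
Here $c>0$ depends only on the characters of $A$, and $C$ depends only on the
characters and $\Omega$. For $n=1$ the maximum is read as $0$.
\end{theorem}

The proof also tells us which values of $c$ are allowed. Let $\zeta^*$ denote
the complex conjugate of $\zeta$. We say that $A$ is
\emph{$(\mu,\rho)$-elliptic}, where $\mu,\rho>0$, if it extends holomorphically
to a neighborhood of the strip $S_\rho=\{z\in\C^N:|\im z|_\infty\le\rho\}$ and
\begin{equation}\label{as.strip}
  \re\big(\zeta^*\cdot A(z)\zeta\big)\ge\mu|\zeta|^2,\qquad
  |A(z)\zeta|\le\mu^{-1}|\zeta|\qquad(z\in S_\rho,\ \zeta\in\C^d).
\end{equation}
Every matrix in Theorem \ref{thm.main} has this property for explicit $\mu$ and
$\rho$; see Lemma \ref{lem.strip}.

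\begin{theorem}\label{thm.strip}
Let $A:\R^N\to\R^{d\times d}$ be periodic and $(\mu,\rho)$-elliptic, and let
$\Omega$ be a bounded $C^{1,1}$ domain. Then the conclusion of Theorem
\ref{thm.main} holds for every $c\in(0,2\pi\rho)$, with $C$ depending only on
$d,n,\mu,\rho,c$ and $\Omega$.
\end{theorem}

An example in Section \ref{sec.eg} shows that this statement is false for every
$c>2\pi\rho$. We make no claim about the endpoint $c=2\pi\rho$.

\subsection{Strategy of the proof}

Let $R=\min_j\e_j/\e_{j+1}$, so that the error in \eqref{est.main} is
$\e_1+e^{-cR}$. The argument has three steps.

\textbf{Projection onto nonresonant modes.} The mode $e^{2\pi\ii k\cdot y}$
oscillates in $x$ with frequency $\sum_jk_j/\e_j$. If $0<|k|_1\le R$, this
frequency is at least $1/\e_1$ in size. We solve the cell problem in the span
of these finitely many modes. No small divisor occurs there, and existence is a
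matter of linear algebra.

\textbf{Complex translation.} The projected cell problem is a family of linear
conditions on individual Fourier coefficients of the flux. Replacing $y$ by
$y+\ii\eta$ multiplies each coefficient by a scalar, so it preserves these
conditions. The energy inequality for the translated problem then shows that
the coefficients decay exponentially, uniformly in all the scales. Hence the
correctors and flux correctors are bounded, and the modes left out contribute
$O(e^{-cR})$.

\textbf{Duality.} The classical passage from bounded correctors to an $L^2$
rate is applied once, with the single small parameter $\e_1+e^{-cR}$.

Each ingredient has a history. Lifting the cell problem to a torus of higher
dimension is due to Kozlov \cite{Koz78}, and it is also the starting point of
\cite{NXZ25,NWXZ26}. Both \cite{Koz78} and \cite{NWXZ26} control the corrector
through its directional gradient and the size of the divisors. A uniform
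analytic bound for this gradient, in the regularized problem, is proved in
\cite[Section 3.2]{NXZ25} by induction on the order of the derivative.
Discarding the modes beyond the first possible resonance is customary in
averaging theory (see \cite{Pos93}). It is used in \cite[Section 7.3]{NXZ25}
to average a product of two scalar functions, but not for the elliptic problem.
Fourier discretizations of periodic and quasiperiodic cell problems are used in
numerical analysis \cite{VZM14,JLZZ24}. Proving decay by a complex translation
is in the spirit of Combes and Thomas \cite{CT73}. The duality step follows
Griso \cite{Gri06} and Suslina \cite{Sus13}; see also \cite{Shen18}. Our
contribution is the combination of the first two steps. It takes the place of
both expansions in \cite{NXZ25}, and the condition \eqref{eq.extra} never
arises.

Section \ref{sec.pre} fixes the notation. The correctors and flux correctors
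are built in Sections \ref{sec.cor} and \ref{sec.flux}. Both theorems are
proved in Section \ref{sec.rate}, and Section \ref{sec.eg} contains the
example.

\section{Notations and preliminaries}\label{sec.pre}

\textbf{Functions on the torus.} We write $|\cdot|$, $|\cdot|_1$ and
$|\cdot|_\infty$ for the Euclidean, $\ell^1$ and $\ell^\infty$ norms of a
vector. The dot product is bilinear, also on $\C^d$. For a function $F$ on
$\T^N=\R^N/\Z^N$, we denote by $\Ag{F}$ its mean, by $\|F\|_2$ and
$\|F\|_\infty$ its $L^2$ and $L^\infty$ norms, and by
$\widehat F(k)=\Ag{Fe^{-2\pi\ii k\cdot y}}$ its Fourier coefficients. Let
$\delta_j=\e_j/\e_1$. For $k=(k_1,\dots,k_n)\in(\Z^d)^n=\Z^N$, put
\[
  \nd=\sum_{j=1}^n\delta_j^{-1}\nabla_{y_j},\qquad
  \xi_k=\sum_{j=1}^n\delta_j^{-1}k_j\in\R^d,\qquad
  F_\e(x)=F\Big(\frac x{\e_1},\dots,\frac x{\e_n}\Big).
\]
Then
\begin{equation}\label{eq.chain}
  \widehat{\nd F}(k)=2\pi\ii\,\xi_k\widehat F(k)
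  \qquad\text{and}\qquad \e_1\nabla(F_\e)=(\nd F)_\e .
\end{equation}

\textbf{Complex translations.} Suppose that $F$ is periodic and holomorphic
near $S_\rho$. For $\eta\in\R^N$ with $|\eta|_\infty\le\rho$, let
$F^\eta(y)=F(y+\ii\eta)$. Cauchy's theorem, applied in one variable at a time,
gives
\begin{equation}\label{eq.shift}
  \widehat{F^\eta}(k)=e^{-2\pi k\cdot\eta}\,\widehat F(k).
\end{equation}

\begin{lemma}\label{lem.strip}
If \eqref{as.ell} and \eqref{as.ana} hold, then $A$ is $(\mu,\rho)$-elliptic
with $\mu=\lambda/2$ and $\rho=\lambda/(\Lambda_0(2C_0+\lambda))$.
\end{lemma}

\begin{proof}
By \eqref{as.ana}, the term of degree $\ell$ in the Taylor series of $A$ at a
real point, evaluated at $h\in\C^N$, has operator norm at most
$C_0(\Lambda_0|h|_\infty)^\ell$. For real $h$ the same bound holds for the
remainder of order $\ell$. These series therefore extend $A$ holomorphically to
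$\{|\im z|_\infty<1/\Lambda_0\}$. For $|\eta|_\infty\le\rho$ we have, in
operator norm,
\[
  \|A(y+\ii\eta)-A(y)\|\le C_0\sum_{\ell\ge1}(\Lambda_0\rho)^\ell=\frac\lambda2 .
\]
The real matrix $A(y)$ satisfies \eqref{as.strip} with $\lambda$ in place of
$\mu$, as one sees by splitting $\zeta$ into real and imaginary parts. Since
$\lambda\le1$, the lemma follows.
\end{proof}

\textbf{Two classical estimates.} Let $\Omega$ be a bounded $C^{1,1}$ domain
and $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Apart from the
solvability of \eqref{eq.ue}, we quote only two facts. The first is the
inequality
\begin{equation}\label{est.layer}
  \|\phi\|_{L^2(\Omega_t)}\le C_\Omega\,t^{1/2}\|\phi\|_{H^1(\Omega)}
  \qquad(t>0,\ \phi\in H^1(\Omega)),
\end{equation}
which comes from the fundamental theorem of calculus in boundary charts. The
second is $H^2$ regularity for constant coefficients
\cite[Theorems 9.13 and 9.15]{GT}: the solution of \eqref{eq.u0} satisfies
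\begin{equation}\label{est.H2}
  \|u_0\|_{H^2(\Omega)}\le
  C\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big),
\end{equation}
where $C$ depends only on $\Omega$ and the ellipticity bounds of $\Ab$.

\textbf{Standing assumptions.} In Sections \ref{sec.cor}--\ref{sec.rate}, $A$
and $\Omega$ are as in Theorem \ref{thm.strip}, and $c\in(0,2\pi\rho)$ is
fixed. Constants $C$ depend only on $d,n,\mu,\rho,c$ and $\Omega$. If $n\ge2$,
we set $R=\min_j\e_j/\e_{j+1}$. If $n=1$, then $R$ is any number greater
than $1$.

\section{Multiscale correctors}\label{sec.cor}

\subsection{The projected cell problem}

Let $K=\{k\in\Z^N:0<|k|_1\le R\}$.

\begin{lemma}\label{lem.nonres}
We have $|\xi_k|\ge1$ for every $k\in K$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $k_j\neq0$. If $j=1$, then
$|\xi_k|=|k_1|\ge1$. Otherwise $\sum_{i<j}|k_i|\le R-1$, and so
\[
  |\xi_k|\ge\frac1{\delta_j}-\frac{R-1}{\delta_{j-1}}
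  \ge\frac{R}{\delta_{j-1}}-\frac{R-1}{\delta_{j-1}}\ge1. \qedhere
\]
\end{proof}

Let $V$ be the complex span of the functions $e^{2\pi\ii k\cdot y}$, $k\in K$.
By Lemma \ref{lem.nonres}, $\nd$ is injective on $V$. Hence the form
$\Ag{(\nd\phi)^*\cdot A\nd\chi}$ is coercive on this finite-dimensional space.
For each $p\in\R^d$ there is therefore a unique \emph{corrector} $\chi\in V$
such that the fields
\[
  E=p+\nd\chi\qquad\text{and}\qquad q=AE
\]
satisfy $\Ag{(\nd\phi)^*\cdot q}=0$ for all $\phi\in V$. By \eqref{eq.chain},
this condition is equivalent to
\begin{equation}\label{eq.cell}
  \xi_k\cdot\widehat q(k)=0\qquad\text{for all }k\in K.
\end{equation}
The space $V$ is closed under conjugation, so uniqueness shows that $\chi$ is
real valued and linear in $p$. We define the \emph{effective matrix} by
\begin{equation}\label{def.Abar}
  \Ab p=\Ag{q}.
\end{equation}
For $n\ge2$ it depends only on $A$ and $\delta_2,\dots,\delta_n$.

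\subsection{Uniform estimates}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop.decay}
Let $|p|=1$. Then
\begin{equation}\label{est.decay}
  |\widehat E(k)|+|\widehat q(k)|\le Ce^{-2\pi\rho|k|_1}
  \qquad\text{for all }k\in\Z^N.
\end{equation}
Moreover, $p\cdot\Ab p\ge\mu$ and $|\Ab p|\le\mu^{-3}$.
\end{proposition}

\begin{proof}
Since $\chi$ is a trigonometric polynomial, $E$ and $q$ are holomorphic near
$S_\rho$. Fix $\eta\in\R^N$ with $|\eta|_\infty\le\rho$. Then
\[
  \chi^\eta\in V,\qquad E^\eta=p+\nd\chi^\eta,\qquad q^\eta=A^\eta E^\eta .
\]
By \eqref{eq.shift}, the field $q^\eta$ still satisfies \eqref{eq.cell}. It is
therefore orthogonal to $\nd\chi^\eta$, and \eqref{as.strip} gives
\begin{equation}\label{est.energy}
  \mu\|E^\eta\|_2^2\le\re\Ag{(E^\eta)^*\cdot q^\eta}
  =\re\big(p\cdot\Ag{q^\eta}\big)\le\|q^\eta\|_2\le\mu^{-1}\|E^\eta\|_2 .
\end{equation}
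Thus $\|E^\eta\|_2\le\mu^{-2}$ and $\|q^\eta\|_2\le\mu^{-3}$. Using
\eqref{eq.shift} again, we get
\[
  e^{-2\pi k\cdot\eta}\big(|\widehat E(k)|+|\widehat q(k)|\big)
  \le\mu^{-2}+\mu^{-3}.
\]
Given $k$, choose $\eta\in\{-\rho,\rho\}^N$ with $k\cdot\eta=-\rho|k|_1$. This
proves \eqref{est.decay}. Finally, for $\eta=0$ the inequalities above show
that $p\cdot\Ab p\ge\mu\|E\|_2^2\ge\mu|\Ag{E}|^2=\mu$ and that
$|\Ab p|\le\|q\|_2\le\mu^{-3}$.
\end{proof}

\section{Multiscale flux correctors}\label{sec.flux}

We keep the notation of Section \ref{sec.cor}. Define the \emph{flux corrector}
$\Phi=(\Phi_{lm})_{1\le l,m\le d}$ and the \emph{remainder} $r$ by
\[
  \Phi_{lm}=\sum_{k\in K}
  \frac{(\xi_k)_l\,\widehat q_m(k)-(\xi_k)_m\,\widehat q_l(k)}
       {2\pi\ii\,|\xi_k|^2}\,e^{2\pi\ii k\cdot y},
  \qquad
  r=\sum_{|k|_1>R}\widehat q(k)\,e^{2\pi\ii k\cdot y}.
\]
Both are real valued, and $\Phi$ is antisymmetric. The divergence of a matrix
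field is taken in its first index.

\begin{proposition}\label{prop.flux}
Let $|p|=1$. Then
\begin{equation}\label{eq.flux}
  A(p+\nd\chi)=\Ab p+\nd\cdot\Phi+r,
\end{equation}
and
\begin{equation}\label{est.bounds}
  \|\chi\|_\infty+\|\nd\chi\|_\infty+\|\Phi\|_\infty\le C,
  \qquad \|r\|_\infty\le Ce^{-cR}.
\end{equation}
\end{proposition}

\begin{proof}
For $k\in K$, the $k$-th Fourier coefficient of $\nd\cdot\Phi$ is
\[
  \widehat q(k)-|\xi_k|^{-2}\big(\xi_k\cdot\widehat q(k)\big)\xi_k
  =\widehat q(k),
\]
by \eqref{eq.cell}. So \eqref{eq.flux} is the splitting of the Fourier series
of $q$ into the modes $k=0$, $k\in K$ and $|k|_1>R$.

The spectra of $\chi$ and $\Phi$ lie in $K$. On $K$, Lemma \ref{lem.nonres}
gives
\[
  |\widehat\chi(k)|\le|\widehat{\nd\chi}(k)|=|\widehat E(k)|
  \qquad\text{and}\qquad
  |\widehat\Phi_{lm}(k)|\le|\widehat q(k)|.
\]
Summing \eqref{est.decay} over $k$ yields the first bound in
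\eqref{est.bounds}. For the second,
\[
  \|r\|_\infty\le C\sum_{|k|_1>R}e^{-2\pi\rho|k|_1}
  \le Ce^{-cR}\sum_{k\in\Z^N}e^{-(2\pi\rho-c)|k|_1}\le Ce^{-cR}. \qedhere
\]
\end{proof}

\section{Optimal convergence rates}\label{sec.rate}

Write $\chi^j,\Phi^j,r^j$ for the functions constructed above with $p=e_j$,
$1\le j\le d$. Repeated indices are summed. Let $u_\e$ and $u_0$ solve
\eqref{eq.ue} and \eqref{eq.u0}, with $\Ab$ given by \eqref{def.Abar}. By
Proposition \ref{prop.decay}, the constant in \eqref{est.H2} does not depend on
the scales or on $R$. Set
\[
  \kappa=\e_1+e^{-cR}\le2,\qquad
  \theta(x)=\min\{1,\kappa^{-1}\dist(x,\partial\Omega)\},\qquad
  \varphi=\theta\nabla u_0,
\]
and
\[
  w=u_\e-u_0-\e_1\chi^j_\e\,\varphi_j .
\]
The function $\theta$ is Lipschitz, vanishes on $\partial\Omega$, and equals
$1$ in $\Omega\setminus\Omega_\kappa$. Hence $w\in H^1_0(\Omega)$, and since
$\e_1\le\kappa$,
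\begin{equation}\label{est.phi}
  \e_1|\nabla\varphi|\le\one_{\Omega_\kappa}|\nabla u_0|+\kappa|\nabla^2u_0|
  \qquad\text{a.e. in }\Omega.
\end{equation}

\begin{lemma}\label{lem.w}
For every $\psi\in H^1_0(\Omega)$,
\begin{equation}\label{est.w}
  \Big|\int_\Omega A_\e\nabla w\cdot\nabla\psi\Big|
  \le C\|u_0\|_{H^2(\Omega)}
  \Big(\kappa\|\nabla\psi\|_{L^2(\Omega)}
  +\kappa^{1/2}\|\nabla\psi\|_{L^2(\Omega_\kappa)}\Big).
\end{equation}
Furthermore,
\begin{equation}\label{est.bl}
  \|\nabla u_\e\|_{L^2(\Omega_\kappa)}\le C\kappa^{1/2}\|u_0\|_{H^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.chain},
\begin{equation}\label{eq.gradw}
  \nabla w=\nabla u_\e-(1-\theta)\nabla u_0
  -\varphi_j\,(e_j+\nd\chi^j)_\e-\e_1\chi^j_\e\nabla\varphi_j .
\end{equation}
Multiplying by $A_\e$ and inserting \eqref{eq.flux}, we find
\begin{align*}
  A_\e\nabla w
  ={}&(A_\e\nabla u_\e-\Ab\nabla u_0)+(1-\theta)(\Ab-A_\e)\nabla u_0\\
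  &-\e_1\varphi_j\,\nabla\cdot(\Phi^j_\e)-\varphi_j\,r^j_\e
  -\e_1\chi^j_\e A_\e\nabla\varphi_j .
\end{align*}
The first term on the right is divergence free, by \eqref{eq.ue} and
\eqref{eq.u0}. For $\psi\in C_0^\infty(\Omega)$, integration by parts and the
antisymmetry of $\Phi^j$ give
\[
  \int_\Omega\varphi_j\,\partial_l\big((\Phi^j_{lm})_\e\big)\,\partial_m\psi
  =-\int_\Omega(\Phi^j_{lm})_\e\,\partial_l\varphi_j\,\partial_m\psi
  =\int_\Omega\Phi^j_\e\nabla\varphi_j\cdot\nabla\psi .
\]
By density, it follows that
$\int_\Omega A_\e\nabla w\cdot\nabla\psi=\int_\Omega F\cdot\nabla\psi$ for all
$\psi\in H^1_0(\Omega)$, where
\[
  F=(1-\theta)(\Ab-A_\e)\nabla u_0-\varphi_j\,r^j_\e
  -\e_1\big(\Phi^j_\e+\chi^j_\e A_\e\big)\nabla\varphi_j .
\]
By \eqref{est.bounds} and \eqref{est.phi},
\[
  |F|\le C\one_{\Omega_\kappa}|\nabla u_0|
  +C\kappa\big(|\nabla u_0|+|\nabla^2u_0|\big).
\]
The Cauchy--Schwarz inequality and \eqref{est.layer}, applied to $\nabla u_0$,
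now give \eqref{est.w}.

The choice $\psi=w$ in \eqref{est.w} yields
$\|\nabla w\|_{L^2(\Omega)}\le C\kappa^{1/2}\|u_0\|_{H^2(\Omega)}$. By
\eqref{eq.gradw}, \eqref{est.bounds} and \eqref{est.phi},
\[
  |\nabla u_\e|\le|\nabla w|+C|\nabla u_0|+C\kappa|\nabla^2u_0|.
\]
Taking the norm in $L^2(\Omega_\kappa)$ and using \eqref{est.layer} once more,
we obtain \eqref{est.bl}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.strip}}]
Let $v\in H^1_0(\Omega)$ solve $-\nabla\cdot A_\e^T\nabla v=w$ in $\Omega$. The
transpose $A^T$ is also periodic and $(\mu,\rho)$-elliptic. We may therefore
apply \eqref{est.bl} and \eqref{est.H2} to $A^T$ and its own effective matrix,
with the data $(w,0)$ in place of $(f,g)$. Together with the energy estimate
for $v$, this gives
\[
  \|\nabla v\|_{L^2(\Omega_\kappa)}\le C\kappa^{1/2}\|w\|_{L^2(\Omega)},
  \qquad \|\nabla v\|_{L^2(\Omega)}\le C\|w\|_{L^2(\Omega)}.
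\]
Hence \eqref{est.w} with $\psi=v$ shows that
\[
  \|w\|_{L^2(\Omega)}^2=\int_\Omega A_\e\nabla w\cdot\nabla v
  \le C\kappa\|u_0\|_{H^2(\Omega)}\|w\|_{L^2(\Omega)}.
\]
Since $|u_\e-u_0-w|\le C\e_1|\nabla u_0|$, we conclude from \eqref{est.H2} that
\begin{equation}\label{est.final}
  \|u_\e-u_0\|_{L^2(\Omega)}\le C\big(\e_1+e^{-cR}\big)
  \big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big).
\end{equation}
For $n\ge2$ this is \eqref{est.main}.

For $n=1$, the estimate \eqref{est.final} holds for every $R>1$ with the same
$C$. The corresponding matrices $\Ab$ do not depend on $\e_1$, and by
Proposition \ref{prop.decay} they lie in a compact set of elliptic matrices.
Let $R\to\infty$ along a sequence on which they converge. By the energy
estimate, $u_0\in H^1(\Omega)$ depends continuously on $\Ab$, so
\eqref{est.main} holds for the limit matrix.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
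Take $\mu$ and $\rho$ from Lemma \ref{lem.strip}, and apply Theorem
\ref{thm.strip} with $c=\pi\rho$.
\end{proof}

\section{A counterexample}\label{sec.eg}

This section is not needed for the proofs above. We show that Theorem
\ref{thm.strip} fails for $c>2\pi\rho$, by adapting the resonant example of
\cite[Section 7.2]{NXZ25}.

Let $d=1$, $n=2$, $\Omega=(0,1)$, $f=0$, $g(0)=0$ and $g(1)=1$. Fix $\rho>0$.
For an integer $m\ge1$, define
\[
  A(y_1,y_2)=\frac1{1+\beta\cos2\pi(y_2-my_1)},\qquad
  \beta=\frac12e^{-2\pi\rho(m+1)}.
\]
On $S_\rho$ we have $|1/A-1|\le1/2$, so that $2/3\le|A|\le2$ and
$\re A=|A|^2\re(1/A)\ge2/9$. Thus $A$ is $(2/9,\rho)$-elliptic for every $m$.

Take $\e_1=t$ and $\e_2=t/(m+t)$ with $0<t<1$. Then $\e_1/\e_2>m$ and
$1/A_\e(x)=1+\beta\cos2\pi x$, whence
\[
  u_\e(x)=x+\frac{\beta}{2\pi}\sin2\pi x .
\]
On the other hand, $u_0(x)=x$ for every constant $\Ab>0$. If \eqref{est.main}
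held with $C$ independent of $m$ and $t$, we would have
\[
  \frac{\beta}{2\sqrt2\,\pi}=\|u_\e-u_0\|_{L^2(0,1)}\le C\big(t+e^{-cm}\big).
\]
Letting $t\to0$ and then $m\to\infty$ forces $c\le2\pi\rho$.

\end{document}
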